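\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\hR}{\hat R}
\newcommand{\ha}{\hat\alpha}

\title{Cyclic shift coupling for unadjusted generalized Hamiltonian Monte Carlo:
a short proof of contraction in the nonconvex case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Chak and Monmarch\'e that stochastic
gradient generalized Hamiltonian Monte Carlo contracts in Wasserstein distance,
at a dimension-free rate, for potentials that are strongly convex outside a ball.
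Reflection coupling is replaced by a cyclic shift of a uniform component of the
noise, which changes the distance by a random variable with three values. The
step-by-step spectral analysis of the integrator is replaced by one energy
inequality for a whole trajectory. The Verlet and randomized midpoint integrators
are treated together, no hypothesis is added, and the explicit rate is improved.
\end{abstract}

\section{Introduction}

Generalized Hamiltonian Monte Carlo alternates a partial refreshment of the
velocity with a numerical Hamiltonian trajectory. To define it, fix a damping
parameter $\eta\in[0,1)$, a stepsize $h>0$, an integer $K\ge1$ and a measurable
force $b:\R^d\times\Theta\to\R^d$, and put $T=Kh$. One iteration acts on
$(x,v)\in\R^{2d}$ as follows.
\begin{enumerate}
\item Replace $v$ by $\eta v+\sqrt{1-\eta^2}\,G$, with a fresh
$G\sim\mathcal N(0,I_d)$.
\item Perform either $K$ velocity Verlet steps
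\[
v\leftarrow v-\tfrac h2b(x,\theta),\qquad x\leftarrow x+hv,\qquad
v\leftarrow v-\tfrac h2b(x,\theta'),
\]
or $K$ randomized midpoint steps \cite{BM}, each with a fresh $u$ uniform on $(0,1)$,
\[
F=b(x+uhv,\theta),\qquad (x,v)\leftarrow\big(x+hv-\tfrac{h^2}2F,\ v-hF\big).
\]
\end{enumerate}
The parameters $\theta,\theta'\in\Theta$ model stochastic gradients and may change
at every step. Their sequence is fixed in advance and is otherwise arbitrary.
Following \cite{CM}, we call this chain SGgHMC. It includes unadjusted HMC
($\eta=0$) and a splitting scheme for the kinetic Langevin diffusion ($K=1$).

Chak and Monmarch\'e \cite[Theorem~2.1]{CM} proved Wasserstein contraction for
SGgHMC without global convexity. Our contribution is a much shorter proof of their
theorem. Apart from elementary inequalities, it uses only Kantorovich--Rubinstein
duality. It relates to earlier work in the following way.
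\begin{itemize}
\item The outline comes from \cite{CM}. We keep its twisted metric and its
semimetric, which is a concave function of that metric plus a small quadratic form.
We also keep its distinction between large position and large velocity differences,
and its subdivision argument for $\W_1$. The twisted metric goes back to
\cite{EGZ}, the exponential concave function is used for HMC in \cite{BEZ}, and
additive distances of this kind are studied in \cite{EGZ2}. Schuh and Whalley
\cite{SW} adapt the coupling of \cite{CM} to the Euler, BU and UBU schemes.
\item For nearby chains, \cite{CM} uses a reflection coupling, whose effect is
estimated through Gaussian integrals and a numerical optimization. We instead
extract a uniform component from the noise and shift it cyclically. This device
is one layer of Wilson's multishift coupler \cite[Section~2.4]{Wi}, introduced for
perfect sampling; another coupling with bounded jumps is used for Euler schemes in
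\cite{HMW}. We make the shift proportional to the quantity that has to be reduced.
The jump then has a variance of the same order as the adverse drift, and a Taylor
expansion suffices.
\item For distant chains, \cite{CM} extends the eigenvalue method of \cite{LPW}.
This takes nine propositions \cite[Section~4 and Appendix~C]{CM}, according to the
substep, the region and the integrator. Proposition~\ref{energy} replaces all of
them. It controls every force term along a trajectory by a single number, which is
then absorbed by co-coercivity. Co-coercivity is a standard tool of convex
optimization, and is applied to HMC with $\eta=0$ and convex potentials in \cite{BM}.
\end{itemize}

Section~\ref{mr} states the theorem. Section~\ref{near} treats nearby chains and
Section~\ref{far} proves the energy inequality. Section~\ref{global} combines the two.

\paragraph*{Notation.}
We write $|\cdot|$ for the Euclidean norm and $B_R$ for the closed ball of radius $R$
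about the origin. Symmetric matrices are ordered as quadratic forms. For a cost
$\rho\ge0$, $\W_\rho(\nu_1,\nu_2)\in[0,\infty]$ is the infimum of the expected cost
over all couplings of $\nu_1$ and $\nu_2$. The law of SGgHMC after $n$ iterations,
started from $\nu$, is $\pi_n(\nu)$.

\section{Main result}\label{mr}

\paragraph*{Assumption and twisted metric.}
Let $m,L,R>0$. The hypothesis on the force is that of \cite{CM}.
\begin{assumption}\label{A1}
Each $b(\cdot,\theta)$ is $C^1$ with symmetric Jacobian. This Jacobian satisfies
$-LI\le\nabla_xb\le LI$ on $\R^d$ and $\nabla_xb\ge mI$ outside $B_R$.
\end{assumption}

\begin{remark}\label{segment}
We have $b(y,\theta)-b(\tilde y,\theta)=H(y-\tilde y)$, where $H$ is the average of
$\nabla_xb(\cdot,\theta)$ over the segment $[\tilde y,y]$. The part of this segment
inside $B_R$ has length at most $2R$, so $H\ge(m-2R(m+L)/|y-\tilde y|)I$. In particular,
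\[
\tfrac m2I\le H\le LI\qquad\text{whenever }|y-\tilde y|\ge4R(1+L/m).
\]
\end{remark}

Define
\begin{gather*}
\tau=\frac T{1-\eta},\qquad \sigma=\tau\sqrt{1-\eta^2},\qquad \ha=1.09L\tau^2,\\
\hR=\max\Big(6\big(1+3\sqrt L\tau+\ha\big)R(1+L/m),\ (4L)^{-1/2}\Big),
\end{gather*}
and, for $z,w\in\R^d$,
\[
D(z,w)=|z+\tau w|+\ha|z|,\qquad E(z,w)=|z+\tau w|^2+\tau^2|w|^2.
\]
To two states $(x,v)$ and $(\tilde x,\tilde v)$ we attach the \emph{difference}
\begin{equation}\label{diff}
(z,w)=\big(x-\tilde x,\ \eta(v-\tilde v)\big).
\end{equation}
The twisted metric $\hat d$ of \cite{CM} is $D(z,w)$, and $\W_1,\W_2$ are the
Wasserstein distances for $\hat d$. The semimetric is
\[
\rho^*=f(D(z,w))+\epsilon E(z,w),\qquad f(s)=\frac{1-e^{-g\min(s,\hR)}}g,
\]
where $g=5L\hR$ and $\epsilon=e^{-g\hR}/(100\hR)$. If $\eta=0$, then $\hat d$,
$\rho^*$ and the transitions depend on positions only, and all statements are read
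on $\R^d$.

\paragraph*{Wasserstein convergence.}
The following holds for both integrators.

\begin{theorem}[Contraction at high friction]\label{main}
Suppose that Assumption~\ref{A1} holds and that
\begin{equation}\label{cond}
4LT^2\le(1-\eta)^2,\qquad
\frac{LT^2(1+\eta)}{1-\eta}\le\frac1{16^2}\min\Big(\frac1{L\hR^2},1\Big).
\end{equation}
Set
\[
c_0=\frac{mT^2(1+\eta)}{650(1-\eta)}\,e^{-5L\hR^2},\qquad
M_1=\sqrt{g/\epsilon},\qquad M_2=\sqrt{2/\epsilon}.
\]
Then, for all probability measures $\nu_1,\nu_2$ and all $n\ge0$,
\begin{align}
\W_1(\pi_n(\nu_1),\pi_n(\nu_2))&\le M_1(1-c_0)^n\,\W_1(\nu_1,\nu_2),\label{w1}\\
\W_2(\pi_n(\nu_1),\pi_n(\nu_2))&\le M_2(1-c_0)^{n/2}\sqrt{\W_{\rho^*}(\nu_1,\nu_2)}.\label{w2}
\end{align}
In particular, both bounds hold with the factor $e^{-cn}$, where $c=c_0/2$.
\end{theorem}

The proof has two ingredients.
\begin{itemize}
\item When $D<\hR$, we couple the noises by a cyclic shift, and $f(D)$ decreases on
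average by a multiple of $|z+\tau w|+|z|$ (Proposition~\ref{local}).
\item The integrator contracts $E$, up to an error which is linear in $|z|$ and
vanishes when $D\ge\hR$ (Proposition~\ref{energy}). For small $\epsilon$, the
decrease of $f(D)$ pays for this error and for the variance of the shift.
\end{itemize}

The statement compares with \cite{CM} as follows.
\begin{itemize}
\item Theorem~\ref{main} contains \cite[Theorem~2.1]{CM}. There, the second condition
in \eqref{cond} has $T+h$ in place of $T$. The radius $\hR$ there equals ours for the
Verlet integrator and is at least as large for the randomized midpoint integrator.
\item The constants do not depend on $d$. The one-step rate in
\cite[Theorem~5.1]{CM} is at most $mT^2e^{-6.4L\hR^2}/(6592(1-\eta))$, so $c_0$ is at
least ten times as large. For $\eta>0$ that rate has a further factor $2(L\tau^2)^2$,
which vanishes in the overdamped limit and is absent from $c_0$.
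\end{itemize}

\section{Cyclic shift coupling in a bounded region}\label{near}

Multiply positions and $h$ by $\sqrt L$, and replace $b$ by
$L^{-1/2}b(L^{-1/2}\cdot,\theta)$. This turns $(m,L,R)$ into $(m/L,1,\sqrt LR)$. It
multiplies $\hR,\hat d,\rho^*,M_2^2$ by $\sqrt L$ and preserves \eqref{cond}, $c_0$
and $M_1$. We may therefore assume from now on that $L=1$. Then $g=5\hR$,
$c_0=m\sigma^2e^{-g\hR}/650$, and the hypotheses give
\begin{equation}\label{small}
m\le1,\qquad T\le\tau\le\tfrac12,\qquad T\le\sigma\le\tfrac1{16},\qquad
\hR\ge\tfrac12,\qquad\sigma\hR\le\tfrac1{16}.
\end{equation}

Both integrators consist of free flight interrupted by kicks. Write the $j$th kick
as $v\leftarrow v-h_jb(y_j,\theta_j)$, and let $t_j$ be its time. A trajectory from
$(x,v)$ then ends at
\begin{equation}\label{form}
\Big(x+Tv-\sum_jh_j(T-t_j)b(y_j,\theta_j),\quad v-\sum_jh_jb(y_j,\theta_j)\Big),
\end{equation}
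and the force is evaluated at the points
\begin{equation}\label{stages}
y_j=x+s_jv-\sum_{i<j}h_i(s_j-t_i)b(y_i,\theta_i).
\end{equation}
For Verlet, $h_j=h/2$ and $s_j=t_j=h\lfloor j/2\rfloor$ for $1\le j\le2K$. For the
randomized midpoint method, $h_j=h$, $t_j=(j-\frac12)h$ and $s_j=(j-1+u_j)h$ for
$1\le j\le K$. We shall use only that
\[
s_j,t_j\in[0,T],\qquad t_i\le s_j\ \ (i<j),\qquad
\sum_jh_j=T,\qquad\sum_jh_jt_j=\frac{T^2}2.
\]

Consider two trajectories with the same $\theta_j$ and $u_j$, whose initial positions
differ by $z$ and whose initial velocities differ by $w$. Let $(z',w')$ be the
difference \eqref{diff} of their endpoints, so that $w'$ includes the factor $\eta$. Put
\begin{gather*}
q=z+\tau w,\qquad z_j=y_j-\tilde y_j,\qquad
F_j=b(y_j,\theta_j)-b(\tilde y_j,\theta_j),\\
\omega_j=h_j(\tau-t_j)\ge0,\qquad B=\sum_j\omega_j|F_j|.
\end{gather*}
Note that $\sum_j\omega_j=\tau T-T^2/2=\sigma^2/2$. The number $B$ bounds every
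deviation from free flight.

\begin{lemma}\label{apriori}
We have $z'+\tau w'=q-\sum_j\omega_jF_j$, and
\begin{gather}
|z_j-z-s_jw|\le B,\quad |z'-z-Tw|\le(1-\eta)B,\quad \tau|w'-\eta w|\le B,\label{dev}\\
B\le0.501\,\sigma^2\max_{0\le s\le T}|z+sw|.\label{Bbound}
\end{gather}
\end{lemma}
\begin{proof}
Subtract \eqref{form} and \eqref{stages} for the two trajectories. The identity
follows from $T+\eta\tau=\tau$. The bounds \eqref{dev} follow from
$\eta\tau h_i\le\omega_i$ and $h_i(T-t_i)\le(1-\eta)\omega_i$, together with
$0\le s_j-t_i\le T-t_i$ for $i<j$. Finally $|F_j|\le|z_j|$, so
$B\le\frac{\sigma^2}2(\max_s|z+sw|+B)$. Since $\sigma^2/2\le1/512$, this gives
\eqref{Bbound}.
\end{proof}

\begin{lemma}\label{drift}
We have $D(z',w')\le D(z,w)+\sigma^2(1.6|q|-0.04|z|)$.
\end{lemma}
\begin{proof}
Let $k=(1-\eta)\ha=1.09\sigma^2/(1+\eta)$, so that
$0.545\sigma^2\le k\le1.09\sigma^2$. As $z+Tw=\eta z+(1-\eta)q$,
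Lemma~\ref{apriori} gives
\[
D(z',w')\le D(z,w)+k(|q|-|z|)+(1+k)B.
\]
For $s\in[0,T]$ the point $z+sw$ lies on the segment $[z,q]$. Hence
$(1+k)B\le0.505\sigma^2(|q|+|z|)$ by \eqref{Bbound}, and the claim follows.
\end{proof}

\subsection{Coupling}\label{coupling}

Take two states with difference $(z,w)$, and let $q=z+\tau w$. After refreshment
with noises $G$ and $\tilde G$, their velocities differ by
\[
w^+=w+\sqrt{1-\eta^2}\,(G-\tilde G).
\]
We then run the integrator with the same $\theta_j,u_j$ for both, and denote the
resulting difference by $(Z,W)$. Thus the deterministic estimates apply with
$(z,w^+)$ and $(Z,W)$ in the roles of $(z,w)$ and $(z',w')$.

If $D(z,w)\ge\hR$, we take $\tilde G=G$. Otherwise, write $q=|q|e$ with $|e|=1$
(a fixed $e$ if $q=0$), and let $a=|q|/\hR\in[0,1)$. The standard normal density
exceeds $1/20$ on $[-2,2]$. Therefore
\[
\mathcal N(0,1)=\tfrac15\,\mathrm{Unif}[-2,2)+\tfrac45\,\lambda
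\]
for some probability measure $\lambda$. With probability $4/5$, draw
$\xi\sim\lambda$ and set $\tilde\xi=\xi$. With probability $1/5$, draw $\xi$
uniformly from $[-2,2)$ and let $\tilde\xi\in[-2,2)$ be $\xi+2a$ modulo $4$. A cyclic
shift preserves the uniform law, so both $\xi$ and $\tilde\xi$ are standard normal. Set
\[
G=\xi e+G^\perp,\qquad\tilde G=\tilde\xi e+G^\perp,
\]
where $G^\perp$ is an independent standard Gaussian vector in $e^\perp$. Both noises
have law $\mathcal N(0,I_d)$, and $\tau w^+=\tau w+\zeta e$, where
\[
\zeta=\sigma(\xi-\tilde\xi)=
\begin{cases}
-2\sigma a&\text{with probability }(2-a)/10,\\
2\sigma(2-a)&\text{with probability }a/10,\\
0&\text{with probability }4/5.
\end{cases}
\]

\begin{lemma}\label{noise}
If $D(z,w)<\hR$, then $|z+\tau w^+|=|q|+\zeta$ and
\[
\E[E(z,w^+)]\le E(z,w)+13\sigma^2\hR|q|,\qquad
\E[e^{-g\zeta}]\ge e^{1.9g\sigma^2|q|}.
\]
\end{lemma}
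\begin{proof}
The identity holds because $2\sigma a\le|q|$ by \eqref{small}. From the law of $\zeta$,
\[
\E[\zeta]=0,\qquad\E[\zeta^2]=\tfrac45\sigma^2a(2-a),\qquad
\E[\zeta^3]=4\sigma(1-a)\E[\zeta^2].
\]
The mean increase of $E$ is thus
$2\E[\zeta^2]\le\frac{16}5\sigma^2|q|/\hR\le13\sigma^2\hR|q|$, as $\hR\ge\frac12$.
Next, $e^{-t}\ge1-t+t^2/2-t^3/6$ for all real $t$, and $\frac43g\sigma\le\frac12$. Hence
\[
\E[e^{-g\zeta}]\ge1+\frac{g^2}2\E[\zeta^2]\Big(1-\frac{1-a}2\Big)
\ge1+\frac25g^2\sigma^2a=1+2g\sigma^2|q|,
\]
where we used $(2-a)(1+a)\ge2$. The number $t=2g\sigma^2|q|$ is at most
$10\sigma^2\hR^2\le1/20$, so $1+t\ge e^{0.95t}$.
\end{proof}

\subsection{Contraction}

\begin{prop}\label{local}
If $D(z,w)<\hR$, then
\[
\E[f(D(Z,W))]\le f(D(z,w))-e^{-g\hR}\sigma^2(0.3|q|+0.04|z|).
\]
\end{prop}
\begin{proof}
Write $D=D(z,w)$ and $\Delta=D(Z,W)-D$. Lemma~\ref{drift}, applied at $(z,w^+)$,
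and the identity in Lemma~\ref{noise} give
\[
\Delta\le(1+1.6\sigma^2)\zeta+\sigma^2(1.6|q|-0.04|z|).
\]
By Jensen's inequality and Lemma~\ref{noise},
$\E[e^{-g(1+1.6\sigma^2)\zeta}]\ge e^{1.9g\sigma^2|q|}$. Consequently
\[
\E[e^{-g\Delta}]\ge e^{g\sigma^2(0.3|q|+0.04|z|)}\ge1+g\sigma^2(0.3|q|+0.04|z|).
\]
To conclude, use $f(D+\Delta)-f(D)\le g^{-1}e^{-gD}(1-e^{-g\Delta})$ and $D<\hR$.
\end{proof}

\section{Large position or velocity differences}\label{far}

We return to the two deterministic trajectories of Lemma~\ref{apriori}.

\begin{prop}\label{energy}
For all $z,w\in\R^d$,
\[
E(z',w')\le\Big(1-\frac{m\sigma^2}4\Big)E(z,w)
+2\sigma^2\hR|z|\,\mathbf 1_{\{D(z,w)<\hR\}}.
\]
\end{prop}
\begin{proof}
Write $E=E(z,w)$, $E'=E(z',w')$ and $S=\sum_j\omega_jF_j\cdot q$. By
Lemma~\ref{apriori},
\[
E'\le|q|^2-2S+B^2+(\eta\tau|w|+B)^2.
\]
Since $(1-\eta^2)\tau^2=\sigma^2$ and $2\eta\tau\le1$, it follows that
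\begin{equation}\label{balance}
E'-E\le-\sigma^2|w|^2-2S+|w|B+2B^2.
\end{equation}
Also, by \eqref{Bbound} and \eqref{small},
\begin{equation}\label{B2}
B\le0.501\sigma^2(|z|+|w|/16)\le0.002(|z|+|w|).
\end{equation}

\emph{Case 1: $|w|<3|z|$ and $|z|\ge6R(1+1/m)$.} By \eqref{dev} and \eqref{B2},
\[
|z_j|\ge|z|-|w|/16-B\ge\tfrac23|z|\ge4R(1+1/m).
\]
Remark~\ref{segment} gives $F_j=H_jz_j$ with $H_j$ symmetric and
$\frac m2I\le H_j\le I$. In particular $H_j^2\le H_j$, and so
\begin{align*}
2F_j\cdot q&=q\cdot H_jq+z_j\cdot H_jz_j-(q-z_j)\cdot H_j(q-z_j)\\
&\ge\tfrac m2|q|^2+|F_j|^2-|q-z_j|^2.
\end{align*}
Here $|q-z_j|^2\le(|w|/2+B)^2\le|w|^2/2+2B^2$ by \eqref{dev}. Multiply by $\omega_j$
and sum. The Cauchy--Schwarz inequality gives
$\sum_j\omega_j|F_j|^2\ge2B^2/\sigma^2$, whence
\[
2S\ge\frac{m\sigma^2}4|q|^2+\frac{2B^2}{\sigma^2}-\frac{\sigma^2}4|w|^2-\sigma^2B^2.
\]
Insert this and $|w|B\le\sigma^2|w|^2/4+B^2/\sigma^2$ into \eqref{balance} to get
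\[
E'-E\le-\frac{m\sigma^2}4|q|^2-\frac{\sigma^2}2|w|^2
-\big(\sigma^{-2}-2-\sigma^2\big)B^2\le-\frac{m\sigma^2}4E.
\]

\emph{Case 2: all other $(z,w)$.} No convexity is used here. We have
$|S|\le B(|z|+|w|/2)$, so \eqref{balance} gives
$E'-E\le-\sigma^2|w|^2+2B(|z|+|w|+B)$. Moreover
$mE\le|z|^2+|z||w|+|w|^2/2$. Together with \eqref{B2}, these bounds yield
\begin{align*}
\frac{E'-E}{\sigma^2}+\frac m4E
&\le-|w|^2+1.01\Big(|z|+\frac{|w|}{16}\Big)(|z|+|w|)
+\frac14\Big(|z|^2+|z||w|+\frac{|w|^2}2\Big)\\
&\le\frac43|z|^2+\frac43|z||w|-\frac45|w|^2.
\end{align*}
If $|w|\ge3|z|$, the last expression is nonpositive. Otherwise $|z|<6R(1+1/m)$, so
that $|z|<\hR$ and $D(z,w)\le(1+3\tau+\ha)|z|<\hR$. As $2|z||w|\le|z|^2+|w|^2$, the
last expression is then at most $2|z|^2\le2\hR|z|$.
\end{proof}

\section{Global contraction}\label{global}

From now on $\rho^*$ is viewed as a function of the difference. Since
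$D\le(1+\ha)|q|+\ha\tau|w|$ and $\ha\le0.3$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{DE}
D^2\le2E.
\end{equation}

\subsection{One iteration}

\begin{theorem}\label{onestep}
The coupling of Section~\ref{coupling} satisfies
$\E[\rho^*(Z,W)]\le(1-c_0)\rho^*(z,w)$ for every pair of initial states.
\end{theorem}
\begin{proof}
Below, $D$, $E$ and $\rho^*$ without arguments are evaluated at $(z,w)$.

Suppose that $D<\hR$. Proposition~\ref{energy} at $(z,w^+)$ and Lemma~\ref{noise} give
\[
\E[E(Z,W)]\le\Big(1-\frac{m\sigma^2}4\Big)E+\sigma^2\hR(13|q|+2|z|).
\]
Multiply by $\epsilon=e^{-g\hR}/(100\hR)$ and add Proposition~\ref{local}:
\[
\E[\rho^*(Z,W)]\le\rho^*-\frac{m\sigma^2}4\epsilon E
-0.02\,e^{-g\hR}\sigma^2(|q|+|z|).
\]
This is at most $(1-c_0)\rho^*$, because $f(D)\le D\le|q|+|z|$.

Suppose now that $D\ge\hR$. Then $w^+=w$, and $f(D)$ is the maximum of $f$. By
Proposition~\ref{energy},
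\[
\rho^*(Z,W)\le\rho^*-\frac{m\sigma^2}4\epsilon E.
\]
We have $f(D)\le1/g\le\frac45\hR$, while \eqref{DE} gives
$\epsilon E\ge e^{-g\hR}\hR/200$. Thus $\rho^*\le161e^{g\hR}\epsilon E$, and the claim
follows from $4\cdot161\le650$.
\end{proof}

\subsection{Wasserstein bounds}

\begin{proof}[Proof of Theorem~\ref{main}]
Start from any coupling of $\nu_1$ and $\nu_2$, and iterate the coupling of
Section~\ref{coupling} with fresh randomness. Each component is an SGgHMC chain. By
Theorem~\ref{onestep}, the difference $(Z_n,W_n)$ after $n$ iterations satisfies
\begin{equation}\label{iter}
\E[\rho^*(Z_n,W_n)]\le(1-c_0)^n\,\E[\rho^*(Z_0,W_0)].
\end{equation}
By \eqref{DE}, $D^2\le M_2^2\rho^*$. Taking the infimum over initial couplings proves
\eqref{w2}.

We next check that $D\le M_1\rho^*$. Since $g\hR\ge1$, we have
$f(s)\ge\frac12\min(s,1/g)$. If $D\le1/g$, then $D\le2\rho^*\le M_1\rho^*$. Otherwise
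\eqref{DE} gives $\rho^*\ge\frac1{2g}+\frac\epsilon2D^2\ge D/M_1$.

Let $\phi$ be bounded and $1$-Lipschitz for $\hat d$, and set
$\psi(x,v)=\int\phi\,d\pi_n(\delta_{(x,v)})$. For two states with difference $(z,w)$,
the bounds \eqref{iter}, $D\le M_1\rho^*$ and $f(s)\le s$ give
\[
|\psi(x,v)-\psi(\tilde x,\tilde v)|\le M_1(1-c_0)^n\big(D(z,w)+\epsilon E(z,w)\big).
\]
Cut the segment between the two states into $N$ equal pieces and sum this bound over
the pieces. As $D$ and $E$ are homogeneous of degrees one and two, the effect is to
replace $\epsilon$ by $\epsilon/N$. Letting $N\to\infty$ shows that $\psi$ is
$M_1(1-c_0)^n$-Lipschitz for $\hat d$. Therefore
\[
\int\phi\,d\big(\pi_n(\nu_1)-\pi_n(\nu_2)\big)=\int\psi\,d(\nu_1-\nu_2)
\le M_1(1-c_0)^n\,\W_1(\nu_1,\nu_2).
\]
By Kantorovich--Rubinstein duality \cite[Theorem~1.14]{Vi}, the distance
$\W_1(\mu_1,\mu_2)$ between probability measures on a Polish metric space is the
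supremum of $\int\phi\,d(\mu_1-\mu_2)$ over bounded $1$-Lipschitz functions $\phi$.
This proves \eqref{w1}.
\end{proof}

\end{document}
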